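\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\bi}{\mathbf i}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sC}{\mathsf C}
\newcommand{\sT}{\mathsf T}
\newcommand{\lang}{\langle\!\langle}
\newcommand{\rang}{\rangle\!\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
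\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Local equilibrium in a forced chain]{Local equilibrium and energy fluctuations in a periodically forced, thermostatted chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic state of a pinned harmonic chain with random velocity flips, driven by a periodic force at one end and cooled by a Langevin bath at the other. Komorowski, Lebowitz and Olla proved that its expected, time averaged energy converges weakly to a linear profile. We determine the asymptotic law of this state. At every phase of the force, and near every interior point, it converges to the Gibbs measure at the local temperature, in total variation and in all moments. For a fixed period the moments converge at the optimal rate $1/n$. We compute the long range correlations of the kinetic energy, and prove that the energy fluctuation field converges to the sum of a white noise and an independent Brownian motion. For a chain between two heat baths we obtain the same results with a Brownian bridge, as predicted by Bernardin, Kannan, Lebowitz and Lukkarinen.
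\end{abstract}

\maketitle

\section{Introduction}

A body that is shaken at one end and cooled at the other warms up until the heat it gives off balances the work it receives. Thermodynamics describes the resulting regime by a temperature profile. This asserts more than the value of a mean energy. Each small piece of the body should be distributed as in equilibrium, and a single sample should display the profile, up to small Gaussian errors. Here we derive these statements from the microscopic dynamics of a simple model.

The model is a pinned harmonic chain of $n+1$ particles. The first particle is coupled to a Langevin bath and the last one is driven by a periodic force. All velocities but the first are reversed at random times, which makes the heat conductivity finite. Komorowski, Lebowitz and Olla \cite{KLO} showed that the chain has a unique periodic state, and that the expected energy in this state, averaged over a period, converges weakly to a linear profile. We estimate the cumulants of all orders in this state, uniformly in time. From these estimates we obtain local equilibrium with a rate, the long range correlations, and a central limit theorem for the energy.

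The main theorem of \cite{KLO} has been extended to the time dependent heat equation \cite{KLO2}, to other boundary drivings \cite{KLOS}, and to the unpinned chain \cite{KOS24}. These results concern expectations of linear and quadratic observables, which obey closed equations; see also \cite{BLL,DKL}. On a ring, with no driving, second moments were estimated pointwise for large flip rates in \cite{L14,LMN}, and the relative entropy method was applied in \cite{S13}. Recently Komorowski, Olla and Simon \cite{KOS26} proved a law of large numbers for the time integrated energy profile of the pinned ring, under a fourth moment condition on the initial data.

For the fluctuations of a driven chain, the closest earlier work is that of Bernardin, Kannan, Lebowitz and Lukkarinen \cite{BKLL}. They showed that the steady state between two baths is a mixture of Gaussian measures. They also computed its energy fluctuations, by assuming local equilibrium and applying fluctuating hydrodynamics and macroscopic fluctuation theory. Rigorous results of this type are known for purely stochastic models, see e.g.\ \cite{KMP,Sp,LMO,RvT}. We know of no earlier proof of full local equilibrium, or of a central limit theorem for the energy, in a driven steady or periodic state of the velocity flip chain.

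\subsection{Description of the model}
The configuration is $(q_x,p_x)_{0\le x\le n}$. Put $r_x=q_x-q_{x-1}$ for $1\le x\le n$, and $r_0=r_{n+1}=0$. For a pinning constant $\omega_0>0$ let
\[
\cE_x=\tfrac12\big(p_x^2+r_x^2+\omega_0^2q_x^2\big),\qquad
\cH=\sum_{x=0}^n\cE_x=\tfrac12(p\cdot p+q\cdot Kq),
\]
where $(Kq)_x=\omega_0^2q_x+r_x-r_{x+1}$. The dynamics is $\dot q_x=p_x$ and
\begin{equation}\label{dyn}
\begin{aligned}
\dd p_0&=-(Kq)_0\,\dd t-2\gamma p_0\,\dd t+\sqrt{4\gamma T_-}\,\dd w(t),\\
\dd p_x&=\big[-(Kq)_x+\delta_{x,n}\cF_n(t)\big]\dd t-2p_x(t-)\,\dd N_x(\gamma t),\qquad 1\le x\le n.
\end{aligned}
\end{equation}
Here $\gamma,T_->0$. The Wiener process $w$ and the unit rate Poisson processes $N_x$ are independent. The force is
\[
\cF_n(t)=n^{b-1/2}\cF(t/\theta_n),\qquad \theta_n=n^b\theta,\qquad \theta>0,\quad 0\le b\le\tfrac12,
\]
with $\cF\not\equiv0$ smooth, $1$-periodic and of mean zero. This is the full range of scalings treated in \cite{KLO}. The generator is
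\[
\mathcal G_t=\cA+\cF_n(t)\partial_{p_n}+\gamma\sum_{x=1}^n\fd_x+2\gamma\big(T_-\partial_{p_0}^2-p_0\partial_{p_0}\big),
\]
where $\cA=\sum_x[p_x\partial_{q_x}-(Kq)_x\partial_{p_x}]$, and $\fd_xf$ is the increment of $f$ under $p_x\mapsto-p_x$.

\subsection{Main results}
By \cite[Theorem 1.1]{KLO}, the system \eqref{dyn} has a unique $\theta_n$-periodic state $(\mu_t)$. We write $\bar F(t)=\mu_t(F)$, and $\lang\cdot\rang$ for the average over a period. The mean energy current is $J_n=-\lang\cF_n\bar p_n\rang$. By \cite[Theorem 3.1]{KLO}, $nJ_n$ tends to an explicit limit $J<0$. Set
\begin{equation}\label{T}
D=\frac{2}{2+\omega_0^2+\omega_0\sqrt{\omega_0^2+4}},\qquad \tau=-\frac{4\gamma J}{D},\qquad T(u)=T_-+\tau u .
\end{equation}
The main theorem of \cite{KLO} states that, for $\varphi\in C[0,1]$,
\begin{equation}\label{old}
\lim_{n\to\infty}\frac1n\sum_x\varphi\Big(\frac xn\Big)\lang\bar\cE_x\rang=\int_0^1\varphi(u)T(u)\,\dd u,
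\end{equation}
and that the same holds with $p_x^2$ in place of $\cE_x$.

Our first result, Theorem \ref{thLE}, says that $\mu_t$ seen from the site $x$ is close to the Gibbs measure at temperature $T(x/n)$. No average over space or time is taken. Theorem \ref{thLR} gives, for $x\ne y$,
\[
\Cov_{\mu_t}(p_x^2,p_y^2)=\frac{\tau^2\,(x\wedge y)}{n^2}+o\Big(\frac1n\Big).
\]
Theorem \ref{thCLT} shows that the energy fluctuation field converges to $T(u)\dot B_1(u)+\tau B_2(u)$, with $B_1,B_2$ independent Brownian motions. Theorem \ref{th2B} treats the chain between two baths.

\subsection{About the proof}
The cumulants of order $k$ are the coefficients of a homogeneous polynomial $W_k$. It solves a linear equation whose source consists of products of the increments $\fd_xW_j$, $j<k$; see \cite{LM} for cumulant hierarchies in general. These increments vanish in equilibrium, so the source is at least quadratic in the departure from it.

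To use this we need a resolvent bound that is uniform in $n$, and we prove it in Section \ref{sec:cum}. The Liouville operator is a sum of infinitesimal rotations, one for each site, and the flips control each of them separately. On polynomials of fixed degree these rotations are bounded operators, so their commutators are controlled too. The commutators rotate neighbouring coordinates into each other. We thus recover a Dirichlet form like that of the Brownian momentum process \cite{GKR}, which satisfies discrete Sobolev and trace inequalities. The use of commutators, and of the projection onto the kernel of the noise, comes from hypocoercivity \cite{V,DMS}.

In Section \ref{sec:fd} we build approximations of $W_2$ and $W_4$ from the fluctuation-dissipation relation of \cite{BKLL,KLO}. The form of the second one is suggested by the hidden temperature representation of stochastic models \cite{DFG,RvT}. Section \ref{sec:bounds} bounds all the remainders by induction on $k$. The theorems are deduced in Sections \ref{sec:LE}--\ref{sec:two}. Two auxiliary lemmas are proved in the appendices.

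\section{Some preliminaries and notation}

Throughout, $n$ is large. The constants $C,c>0$ may depend on the parameters of the model, on test functions and on the degree of the polynomials involved. They never depend on $n$, on time, or on sites.

\subsection{Green's functions}
Let $G$ be the exponentially decaying Green's function of $\omega_0^2-\Delta$ on $\mathbb Z$. Then $D=1-\omega_0^2(G(0)+G(1))$, see \cite{KLO}. The Gibbs measure $\nu_T$ on $\mathbb Z$ is centered Gaussian, with $\nu_T(p_xp_y)=T\delta_{x,y}$, $\nu_T(q_xq_y)=TG(x-y)$ and $\nu_T(q_xp_y)=0$. We write $\nu^n$ for the probability measure proportional to $e^{-\cH}\dd q\,\dd p$. By the method of images,
\begin{equation}\label{images}
\begin{gathered}
K^{-1}(x,y)=G(x-y)+O\big(e^{-cx}+e^{-c(n-x)}\big),\\ K^{-1}(0,0)=G(0)+G(1)+O(e^{-cn}).
\end{gathered}
\end{equation}
If $z$ stays at a fixed positive distance from $[\omega_0^2,\omega_0^2+4]$, then
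\begin{equation}\label{CT}
|(K-z)^{-1}(x,y)|+|K^{\pm1/2}(x,y)|\le Ce^{-c|x-y|}.
\end{equation}
This is the Combes--Thomas bound: conjugation by $e^{\varepsilon x}$ changes $K$ by $O(\varepsilon)$ in norm, and $K^{\pm1/2}$ are Cauchy integrals of the resolvent.

\subsection{Homogeneous polynomials}
We use the coordinates
\[
\xi_{2x}=p_x,\qquad \xi_{2x+1}=(K^{1/2}q)_x,\qquad 0\le x\le n.
\]
Then $\cH=|\xi|^2/2$, and $\nu^n$ is the standard Gaussian measure. We regard $p_x,q_x,r_x$ as linear functions of $\xi$, and write $\partial_i=\partial/\partial\xi_i$.

Let $\cP_k$ be the space of complex homogeneous polynomials of degree $k$. For $f\in\cP_k$ and $\bi=(i_1,\dots,i_k)$ put $f_\bi=\partial_{i_1}\cdots\partial_{i_k}f$. Define
\[
\langle f,g\rangle=\frac1{k!}\sum_\bi f_\bi\,\overline{g_\bi},\qquad \|f\|^2=\langle f,f\rangle .
\]
Monomials are orthogonal, orthogonal changes of variables are unitary, and $\partial_i$ is adjoint to multiplication by $\xi_i$. Moreover
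\begin{equation}\label{fock}
\sum_i\|\partial_if\|^2=k\|f\|^2,\qquad \|f\|\le\|\xi_if\|,\qquad \|fg\|\le C\|f\|\,\|g\|.
\end{equation}
For real $g\in\cP_2$ we have $\langle g,\cH\rangle=\nu^n(g)$.

A real polynomial $g\in\cP_k$ is \emph{localized at $x$} if $|g_\bi|\le C\exp(-c\sum_s|i_s-2x|)$. By \eqref{CT}, this holds for homogeneous polynomials with bounded coefficients in $q_y,p_y$, $|y-x|\le2$. If each $g_x\in\cP_2$ is localized at $x$, the Schur test gives
\begin{equation}\label{schur}
\Big\|\Hess\sum_xg_x\Big\|_{\rm op}\le C,\qquad \Big\|\sum_xg_x\Big\|\le C\sqrt n,\qquad |\langle g_x,g_y\rangle|\le Ce^{-c|x-y|}.
\end{equation}
The same test and $\sum_x\cE_x=\cH$ give, for any real sequence $(\varphi_x)$,
\begin{equation}\label{diag}
\Big\|\Hess\sum_x\varphi_x\cE_x-{\rm diag}(\varphi_{\lfloor i/2\rfloor})\Big\|_{\rm op}\le C\max_x|\varphi_{x+1}-\varphi_x|.
\end{equation}

\subsection{A discrete Sobolev norm}
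Let $\sigma_i$ be the reflection $\xi_i\mapsto-\xi_i$, and let $\Omega_{ij}=\xi_i\partial_j-\xi_j\partial_i$. This operator is skew-adjoint and bounded on $\cP_k$, and it generates the rotations of the $(i,j)$ plane. For any such rotation $O$,
\begin{equation}\label{rot}
\|f\circ O-f\|\le\pi\|\Omega_{ij}f\|.
\end{equation}
For distinct indices $i_0,\dots,i_m$ we have, with $C$ independent of $m$,
\begin{equation}\label{chain}
\|\Omega_{i_0i_m}f\|\le C\sum_{s=1}^m\|\Omega_{i_{s-1}i_s}f\|.
\end{equation}
Indeed, $\Omega_{i_0i_m}=\pm V^{-1}\Omega_{i_0i_1}V$, where $V$ is a product of quarter turns in the planes $(i_{s-1},i_s)$, $s\ge2$. The left side is thus at most $\|\Omega_{i_0i_1}f\|+C\|Vf-f\|$, and we telescope and use \eqref{rot}.

For $f,s\in\cP_k$, $k\ge1$, define
\begin{gather*}
\epsilon_i(f)=\|f\circ\sigma_i-f\|+\|\Omega_{i,i+1}f\|,\qquad
\|f\|_1^2=\|\partial_0f\|^2+\sum_{i=0}^{2n+1}\epsilon_i(f)^2,\\
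\|s\|_{-1}=\sup\{|\langle f,s\rangle|:\|f\|_1\le1\}.
\end{gather*}
The rotation term is omitted when $i=2n+1$. By \eqref{fock}, $\|f\|_1\le C\|f\|$, and so $\|s\|\le C\|s\|_{-1}$.

\begin{lemma}\label{sob}
Let $f\in\cP_k$.
\begin{enumerate}
\item[(a)] We have $\|\partial_if\|\le C\sqrt{i+1}\,\|f\|_1$ and $\|f\|\le Cn\|f\|_1$. For $1\le L\le n$,
\[
\|\partial_if\|^2\le C\big(L\|f\|_1^2+L^{-1}\|f\|^2\big).
\]
\item[(b)] If $k$ is odd, then $\|f\|\le\|f\|_1$.
\item[(c)] If $k\ge3$, then $\sum_i\max_{j\ne i}\|\partial_i^2\partial_jf\|^2\le Cn\|f\|_1^2$.
\item[(d)] If $k=4$, then $|f_{iijj}|\le C\sqrt{\log n}\,\|f\|_1$.
\item[(e)] Let $k\in\{2,4\}$, and put $f^{(x)}=\partial_{2x}^kf/(k-1)$. If $g\in\cP_k$ is localized at $x$, then
\[
|\langle f,g\rangle-f^{(x)}\nu^n(g)|\le C\sum_ie^{-c|i-2x|}\epsilon_i(f).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{appA}. If $g\in\cP_2$ is localized at $0$, then $g=\frac12\sum_i\xi_i\partial_ig$ with $\|\partial_ig\|\le Ce^{-ci}$. Part (a) therefore gives, for every homogeneous $h$,
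\begin{equation}\label{left}
\|gh\|_{-1}\le C\|h\|.
\end{equation}

\subsection{Time harmonics}
For a $\theta_n$-periodic function $f$, let $\hat f(\ell)$ be its Fourier coefficient at the frequency $\varpi_\ell=2\pi\ell/\theta_n$. A star on a norm denotes the sum over harmonics, for example $\|f\|_1^*=\sum_\ell\|\hat f(\ell)\|_1$. A starred norm dominates the supremum in time. Every multilinear inequality remains true for starred norms, because the coefficients of a product are convolutions.

\section{Local equilibrium and fluctuations in the periodic state}

We state the results in terms of the finite volume profile and an error parameter:
\[
\tau_n=-\frac{4\gamma nJ_n}{D},\qquad T_n(u)=T_-+\tau_nu,\qquad \lambda=n^{b/2}\in[1,n^{1/4}].
\]
In Section \ref{sec:first} we check that
\begin{equation}\label{tau}
|\tau_n-\tau|\le C\big(n^{-1}+1_{b>0}\,n^{-2b}\big).
\end{equation}

\subsection{Local equilibrium}

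\begin{theorem}\label{thLE}
\leavevmode
\begin{enumerate}
\item[(i)] Under $\mu_t$, uniformly in $t$ and in $0\le x,y\le n$,
\begin{gather*}
\Cov(p_x,p_y)=T_n(x/n)\,\delta_{x,y}+O(\lambda/n),\qquad \Cov(q_x,p_y)=O(\lambda/n),\\
\Cov(q_x,q_y)=T_n(x/n)K^{-1}(x,y)+O(\lambda/n).
\end{gather*}
Every joint cumulant of order $k\ge3$ of positions and momenta is bounded by $C_k\lambda/n$.
\item[(ii)] Let $F$ be a polynomial in $(q_y,p_y)_{|y|\le R}$, let $F_x$ be its translate by $x$, and let $\delta>0$. Then
\[
\sup_t\max_{\delta n\le x\le(1-\delta)n}\big|\mu_t(F_x)-\nu_{T_n(x/n)}(F)\big|\le \frac{C\lambda}n .
\]
\item[(iii)] Let $x_n/n\to u\in(0,1)$, and let $(t_n)$ be arbitrary. For each $R$, the law of $(q_{x_n+y},p_{x_n+y})_{|y|\le R}$ under $\mu_{t_n}$ converges in total variation to the corresponding marginal of $\nu_{T(u)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $b=0$ the error in (ii) is $O(1/n)$, and $T_n$ can be replaced by $T$. This rate is optimal. Indeed, the current $-p_xr_{x+1}$ has mean zero under every $\nu_T$, while its time averaged mean under $\mu_t$ is $J_n\sim J/n$.
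\end{remark}

\subsection{Correlations and energy fluctuations}

\begin{theorem}\label{thLR}
Uniformly in $t$ and in $0\le x\ne y\le n$,
\[
\Cov_{\mu_t}(p_x^2,p_y^2)=\frac{\tau_n^2}{n}\Big(\frac xn\wedge\frac yn\Big)+O\Big(\frac{\lambda\sqrt{\log n}}{n^{3/2}}\Big).
\]
\end{theorem}

\begin{theorem}\label{thCLT}
Let $\varphi,\psi\in C[0,1]$ be real, put $\chi=\varphi+\psi$, and let $(t_n)$ be arbitrary. Under $\mu_{t_n}$ the variable
\[
\frac1{\sqrt n}\sum_{x=0}^n\Big\{\varphi\Big(\frac xn\Big)\Big[\cE_x-T_n\Big(\frac xn\Big)\Big]+\psi\Big(\frac xn\Big)\Big[p_x^2-T_n\Big(\frac xn\Big)\Big]\Big\}
\]
converges, in law and with all moments, to a centered Gaussian variable with variance
\begin{equation}\label{var}
\int_0^1T^2\,(\chi^2+\psi^2)\,\dd u+\tau^2\int_0^1\!\!\int_0^1(u\wedge v)\,\chi(u)\chi(v)\,\dd u\,\dd v .
\end{equation}
\end{theorem}

In particular $n^{-1}\sum_x\varphi(x/n)\cE_x$ and $n^{-1}\sum_x\varphi(x/n)p_x^2$ converge to $\int_0^1\varphi T$ in every $L^m(\mu_t)$, $m<\infty$, uniformly in $t$. This contains \eqref{old}. Theorems \ref{thLE} and \ref{thLR} are proved in Section \ref{sec:LE}, and Theorem \ref{thCLT} in Section \ref{sec:CLT}.

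\subsection{The chain between two heat baths}

\begin{theorem}\label{th2B}
In \eqref{dyn}, replace the force and the flips at the site $n$ by a second Langevin bath, with temperature $T_+>0$ and the same coupling. Then Theorems \ref{thLE}, \ref{thLR} and \ref{thCLT} hold for the stationary state, with $\lambda=1$, with $\tau_n=\tau=T_+-T_-$, and with the kernel $u\wedge v$ replaced by $u\wedge v-uv$.
\end{theorem}

For $\psi=0$ this is the variance predicted in \cite[Section 4]{BKLL}, where the ends of the chain are fixed rather than free. The proof is in Section \ref{sec:two}.

\section{The first moments of positions and momenta}\label{sec:first}

We recall the computation of \cite[Sections 2 and 4]{KLO}. The means satisfy $\dot{\bar q}=\bar p$ and $\dot{\bar p}=-K\bar q-2\gamma\bar p+\cF_n\delta_{\cdot,n}$. Hence their harmonics are
\[
\hat q_x(\ell)=n^{b-1/2}\hat\cF(\ell)\,(K-\varpi_\ell^2+2\ii\gamma\varpi_\ell)^{-1}(x,n),\qquad \hat p_x(\ell)=\ii\varpi_\ell\,\hat q_x(\ell),
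\]
where $\hat\cF(\ell)$ are the Fourier coefficients of $\cF$. The curve $\varpi^2-2\ii\gamma\varpi$, $\varpi\in\mathbb R$, stays away from $[\omega_0^2,\omega_0^2+4]$. By \eqref{CT} and the smoothness of $\cF$,
\begin{equation}\label{means}
|\bar q_x|^*\le Ce^{-c(n-x)},\qquad |\bar p_x|^*\le Cn^{-1/2}e^{-c(n-x)}.
\end{equation}
Averaging $\frac{\dd}{\dd t}\cH(\bar q,\bar p)$ over a period gives
\begin{equation}\label{work}
-J_n=2\gamma\sum_{x=0}^n\lang\bar p_x^{\,2}\rang .
\end{equation}
In the cosine eigenbasis of $K$ this reads
\[
-nJ_n=2\gamma\sum_\ell\Big|\frac{2\pi\ell\,\hat\cF(\ell)}{\theta}\Big|^2\sum_{j=0}^n\frac{2-\delta_{j,0}}{n+1}\,\frac{\cos^2k_j}{|\omega_0^2+4\sin^2k_j-\varpi_\ell^2+2\ii\gamma\varpi_\ell|^2},
\]
with $k_j=\pi j/(2n+2)$. The inner sum is a Riemann sum with error $O(1/n)$, uniformly in $\varpi_\ell$. Replacing $\varpi_\ell$ by $0$ changes it by $O(\ell^2n^{-2b})$. This proves \eqref{tau}.

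\section{The cumulants of the periodic state}\label{sec:cum}

\subsection{Dynamics of the cumulants}
Let $\zeta(t)$ be the configuration, with law $\mu_t$, written in the coordinates $\xi$.

\begin{lemma}\label{mom}
All moments of $\zeta(t)$ are finite and bounded in $t$, for each fixed $n$. Moreover $\zeta(t)=Z(t)+Y(t)$, where $Z(t)$ is independent of $Y(t)$ and is centered Gaussian with covariance $T_-\,{\rm Id}$.
\end{lemma}

This is proved in Appendix \ref{appB}. Consider the formal power series
\[
W(t,\xi)=\log\E\,e^{\xi\cdot\zeta(t)}=\sum_{k\ge1}W_k(t,\xi),\qquad W_k(t,\cdot)\in\cP_k .
\]
The number $(W_k)_\bi$ is the joint cumulant of $\zeta_{i_1},\dots,\zeta_{i_k}$. In our coordinates the Hamiltonian vector field is given by an antisymmetric matrix. Applying $\mathcal G_t$ to $e^{\xi\cdot\zeta}$, degree by degree, therefore gives
\[
\partial_tW=-\cA W-2\gamma p_0\partial_{p_0}W+\cF_np_n+2\gamma T_-p_0^2+\gamma\sum_{x=1}^n\big(e^{\fd_xW}-1\big).
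\]
Here all operators and linear functions refer to the variable $\xi$. Put
\[
\cL=-\cA+\gamma\sum_{x=1}^n\fd_x-2\gamma p_0\partial_{p_0}.
\]
Its adjoint $\cL^*$ is obtained by changing the sign of $\cA$. Since $\fd_xW_1=-2\bar p_xp_x$, we get
\begin{align}
(\partial_t-\cL)W_2&=2\gamma T_-p_0^2+2\gamma\sum_{x=1}^n\bar p_x^{\,2}\,p_x^2,\label{W2}\\
(\partial_t-\cL)W_k&=S_k:=\gamma\sum_{m=2}^k\frac1{m!}\sum_{k_1+\dots+k_m=k}\ \sum_{x=1}^n\ \prod_{j=1}^m\fd_xW_{k_j},\qquad k\ge3.\label{Wk}
\end{align}

\subsection{A resolvent bound uniform in the size of the chain}

\begin{proposition}\label{res}
Let $f,s\in\cP_k$ and $\varpi\in\mathbb R$ satisfy $(\ii\varpi-\cL)f=s$. Then, with $C$ independent of $\varpi$,
\begin{equation}\label{res1}
\|f\|_1^2+|\varpi|\,\|f\|^2\le C\big(\|s\|^2+|\langle f,s\rangle|\big).
\end{equation}
In particular $\|f\|_1\le C\|s\|_{-1}$.
\end{proposition}

\begin{proof}
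The operator $\cA$ acts on each of the $k$ indices by a bounded matrix. The operator $B:=-\cA-\cL$ is diagonal on monomials, with eigenvalues in $[0,2\gamma k]$. Hence $\|\cL\|\le C$ on $\cP_k$. If $|\varpi|\ge1+2\|\cL\|$, then $\|f\|\le2\|s\|/|\varpi|$, and \eqref{res1} follows. So assume $|\varpi|\le C$, and write $M^2=\|s\|^2+|\langle f,s\rangle|$. The equation reads
\begin{equation}\label{res2}
\ii\varpi f+\cA f+Bf=s.
\end{equation}

\emph{Step 1: the noise.} Pair \eqref{res2} with $f$ and take real parts:
\[
\langle f,Bf\rangle=\frac\gamma2\sum_{x=1}^n\|\fd_xf\|^2+2\gamma\|\partial_0f\|^2\le M^2 .
\]
Let $\Pi$ be the orthogonal projection onto the polynomials that are even in each of $p_0,\dots,p_n$, and put $f'=f-\Pi f$. Since $\|\fd_0f\|\le2\|\partial_0f\|$, we obtain
\begin{equation}\label{res3}
\|\partial_0f\|^2+\sum_{x=0}^n\|\fd_xf\|^2+\|f'\|^2+\|Bf\|^2\le CM^2 .
\end{equation}

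\emph{Step 2: the one site flows.} Put $L_{xy}=p_x\partial_{q_y}-(Kq)_y\partial_{p_x}$ and $L_x=L_{xx}$, so that $\cA=\sum_xL_x$. By \eqref{fock} and the boundedness of $K$, $\sum_x\|L_xg\|^2\le C\|g\|^2$ for $g\in\cP_k$. The polynomial $L_x\Pi f$ is odd in $p_x$ and even in the other momenta. These polynomials are therefore mutually orthogonal, and $\Pi\cA\Pi f=0$. Applying $1-\Pi$ to \eqref{res2} gives
\[
\cA\Pi f=(1-\Pi)(s-\cA f'-Bf)-\ii\varpi f' .
\]
By \eqref{res3}, $\sum_x\|L_x\Pi f\|^2=\|\cA\Pi f\|^2\le CM^2$. Consequently
\begin{equation}\label{res4}
\sum_x\|L_xf\|^2\le CM^2,\qquad |\langle f,\cA f\rangle|\le2\|f'\|\,\|\cA\Pi f\|+C\|f'\|^2\le CM^2 .
\end{equation}
The imaginary part of \eqref{res2} paired with $f$ now yields $|\varpi|\,\|f\|^2\le CM^2$.

\emph{Step 3: commutators.} Since $K(x,x+1)=-1$, direct computation gives
\[
[L_x,L_{x+1}]=\Omega_{2x,2x+2},\qquad [\Omega_{2x,2y},L_y]=L_{xy}\quad(x\ne y),
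\]
and $\Omega_{2x,2x+1}=\sum_yK^{-1/2}(x,y)L_{xy}$. All these operators are bounded on $\cP_k$. Hence
\[
\|\Omega_{2x,2x+2}f\|\le C(\|L_xf\|+\|L_{x+1}f\|).
\]
By \eqref{chain}, $\|L_{xy}f\|\le C\sum_{z=x\wedge y}^{x\vee y}\|L_zf\|$. Then \eqref{CT} gives
\[
\|\Omega_{2x,2x+1}f\|\le C\sum_ze^{-c|x-z|}\|L_zf\|.
\]
Applying \eqref{chain} to the indices $2x+1,2x,2x+2$, we get the same bound for $\|\Omega_{2x+1,2x+2}f\|$. Finally, $\sigma_{2x+1}$ is the product of $\sigma_{2x}$ and a half turn in the $(2x,2x+1)$ plane, so
\[
\|f\circ\sigma_{2x+1}-f\|\le\|\fd_xf\|+\pi\|\Omega_{2x,2x+1}f\|.
\]
Square these bounds and sum over $x$. By \eqref{res3} and \eqref{res4}, $\|f\|_1^2\le CM^2$. The last assertion follows from $\|s\|\le C\|s\|_{-1}$.
\end{proof}

\section{Fluctuation-dissipation relations and approximate cumulants}\label{sec:fd}

\subsection{The second order}
For $0\le x\le n$ and $0\le z\le n-1$ define
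\[
\fF_x=p_x^2+r_xr_{x+1}-\omega_0^2q_x^2,\qquad
h_z=\sum_{x>z}\cE_x-\frac14r_{z+1}^2+\frac1{4\gamma}r_{z+1}(p_z+p_{z+1}).
\]
Let $\check h_z$ be $h_z$ with the signs of all momenta reversed. We have
\begin{gather*}
\cA\sum_{x>z}\cE_x=-p_zr_{z+1},\qquad \cA r_{z+1}=p_{z+1}-p_z,\\
\cA\big[r_{z+1}(p_z+p_{z+1})\big]=\fF_{z+1}-\fF_z .
\end{gather*}
These identities give the fluctuation-dissipation relation of \cite[Section 5]{KLO} in the form
\begin{equation}\label{FD}
\cL h_z=\cL^*\check h_z=\frac1{4\gamma}(\fF_z-\fF_{z+1}).
\end{equation}
Since $\nu^n$ is invariant under $\cA$, they also show that $D_n:=\nu^n(\fF_x)$ does not depend on $x$. Taking $x=0$ and using \eqref{images}, we find $D_n=D+O(e^{-cn})$. Define $\beta$ by
\begin{equation}\label{beta}
\frac{\beta D_n}{4\gamma}=2\gamma\sum_{x=1}^n\lang\bar p_x^{\,2}\rang .
\end{equation}
By \eqref{means} and \eqref{work}, $n\beta=\tau_n+O(e^{-cn})$. Our approximations of $W_2$ and $W_4$ are
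\[
U_2=T_-\cH+\beta\sum_{z=0}^{n-1}h_z,\qquad U_4=\frac{\beta^2}2\sum_{z=0}^{n-1}h_z^2 .
\]
We set $R_2=W_2-U_2$, $R_4=W_4-U_4$, and $R_k=W_k$ for the other $k\ge3$. From \eqref{W2} and \eqref{FD},
\begin{equation}\label{R2}
(\partial_t-\cL)R_2=\frac\beta{4\gamma}(\fF_0-\fF_n)+2\gamma\sum_{x=1}^n\bar p_x^{\,2}\,p_x^2 .
\end{equation}
For $1\le x\le n$ we have
\begin{equation}\label{a}
\fd_xh_z=-\frac{1}{2\gamma}\,p_xr_{z+1}1_{x\in\{z,z+1\}},\qquad \fa_x:=\fd_xU_2=-\frac\beta{2\gamma}\,p_x(r_x+r_{x+1}).
\end{equation}

\subsection{The fourth order}

\begin{lemma}\label{U4}
We have $\|U_4\|\le C$, $|(U_4)_\bi|\le C/n$, $\|\fd_xU_4\|\le Cn^{-3/2}$ and
\begin{equation}\label{U4res}
\Big\|\cL U_4+\frac\gamma2\sum_{x=1}^n\fa_x^2\Big\|_{-1}\le Cn^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{schur}, $h_z$ has bounded coefficients and $\|h_z\|\le C\sqrt n$. This gives the first two bounds. The third follows from \eqref{a} and $\fd_x(h^2)=2h\,\fd_xh+(\fd_xh)^2$.

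The last identity also gives $\cL(h^2)=2h\cL h+\gamma\sum_{x\ge1}(\fd_xh)^2$. Insert \eqref{FD} and \eqref{a}, and sum by parts with $h_n=0$:
\begin{gather}
\cL U_4+\frac\gamma2\sum_{x=1}^n\fa_x^2=\frac{\beta^2}{4\gamma}\Big(h_0\fF_0+\sum_{x=1}^ng_x\Big),\label{sbp}\\
g_x=-(h_{x-1}-h_x)\fF_x+p_x^2\big(r_x^2+r_xr_{x+1}+r_{x+1}^2\big).\notag
\end{gather}
By \eqref{left}, $\|h_0\fF_0\|_{-1}\le C\sqrt n$. Each $g_x$ is localized at $x$, so Lemma \ref{sob}(a),(e) gives
\[
\Big\|\sum_xg_x\Big\|_{-1}\le C\sqrt n\,\Big(1+\sum_x|\nu^n(g_x)|\Big).
\]
In view of \eqref{images}, it remains to show that the bulk expression $g_x$ has mean zero under the infinite volume measure $\nu_1$.

Up to terms linear in the momenta, which do not contribute, $h_{x-1}-h_x$ equals
\[
e_x=\tfrac12p_x^2+\tfrac12\omega_0^2q_x^2+\tfrac14(r_x^2+r_{x+1}^2).
\]
Put $\rho_0=\nu_1(r_x^2)$ and $\rho_1=\nu_1(r_xr_{x+1})$. The equation for $G$ gives
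\begin{gather*}
\omega_0^2G(0)=1-\rho_0,\qquad \rho_1=-\omega_0^2G(1)=\rho_0-1+\tfrac12\omega_0^2\rho_0,\\
\nu_1(q_xr_x)=-\nu_1(q_xr_{x+1})=\tfrac12\rho_0 .
\end{gather*}
Thus $\nu_1(e_x)=1$ and $\nu_1(\fF_x)=\rho_0+\rho_1$. By Wick's formula,
\[
\Cov_{\nu_1}(e_x,\fF_x)=1-\omega_0^4G(0)^2-\tfrac12\omega_0^2\rho_0^2+\rho_0\rho_1=\rho_0 .
\]
Hence $\nu_1(e_x\fF_x)=2\rho_0+\rho_1$. This is also the mean of the second term of $g_x$, so $\nu_1(g_x)=0$.
\end{proof}

\section{Cumulant bounds}\label{sec:bounds}

\subsection{The covariance}

\begin{proposition}\label{pR2}
We have $\|R_2\|_1^*\le C\lambda^{1/2}/n$ and $|(R_2)_{ii}|^*\le C\lambda/n$ for all $i$.
\end{proposition}

\begin{proof}
\emph{Nonzero harmonics.} Let $\ell\ne0$ and $f=\hat R_2(\ell)$. Let $A_\ell$ be the sum over $x$ of the moduli of the $\ell$-th harmonics of $\bar p_x^{\,2}$. By \eqref{means}, $\sum_\ell A_\ell\le C/n$. Put $X^2=\|f\|_1^2+|\varpi_\ell|\,\|f\|^2$. Since $|\varpi_\ell|\ge c\lambda^{-2}$, Lemma \ref{sob}(a) with $L=\lceil\lambda\rceil$ gives $\max_i\|\partial_if\|\le C\lambda^{1/2}X$. Now \eqref{R2} and \eqref{res1} yield
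\[
X^2\le C\big(A_\ell^2+A_\ell\lambda^{1/2}X\big).
\]
Hence $\|f\|_1\le C\lambda^{1/2}A_\ell$ and $|f_{ii}|\le C\lambda A_\ell$. Both bounds can be summed over $\ell$.

\emph{The time average.} The polynomial $f=\hat R_2(0)$ solves
\[
-\cL f=\frac\beta{4\gamma}\fF_0+g,\qquad g=-\frac\beta{4\gamma}\fF_n+2\gamma\sum_{x=1}^n\lang\bar p_x^{\,2}\rang\,p_x^2 .
\]
By \eqref{means}, $ng$ is localized at $n$, and by \eqref{beta}, $\nu^n(g)=0$. So \eqref{left} and Lemma \ref{sob}(e) bound the $\|\cdot\|_{-1}$ norm of the right side by $C/n$. Proposition \ref{res} gives $\|f\|_1\le C/n$.

Next pair the equation with $\check h_z$. Using \eqref{FD} and $\langle g,\cH\rangle=0$, we get
\begin{equation}\label{incr}
\langle f,\fF_{z+1}-\fF_z\rangle=\beta\langle\fF_0,\check h_z\rangle+4\gamma\langle g,\check h_z-\cH\rangle .
\end{equation}
The polynomial $\check h_z$ is a sum of terms localized at sites $x\ge z$, and $\check h_z-\cH$ is a sum of terms localized at sites $x\le z$. By \eqref{schur}, the right side of \eqref{incr} is at most $Cn^{-1}(e^{-cz}+e^{-c(n-z)})$ in modulus. Also $|\langle f,\fF_0\rangle|\le C/n$ by \eqref{left}. Summing over $z$, we find $|\langle f,\fF_x\rangle|\le C/n$ for all $x$. Lemma \ref{sob}(e) now gives $D_n|f_{2x,2x}|\le C/n$. The odd indices follow from $f_{jj}-f_{ii}=(\Omega_{ij}f)_{ij}$.
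\end{proof}

\subsection{Products of increments}
Consider families $v=(v_x)_{1\le x\le n}$ of homogeneous polynomials of a common degree, with $v_x$ odd in $p_x$. Write $|v|^2=\sum_x\|v_x\|^2$. For example, $|\fd f|\le\|f\|_1$, and $|\fa|\le Cn^{-1/2}$.

\begin{lemma}\label{prod}
Let $v^1,\dots,v^m$ be such families, with $m\ge2$, and let $P=\sum_xv_x^1\cdots v_x^m$. Then
\begin{align}
\|P\|_{-1}&\le C\sqrt n\,|v^1|\cdots|v^m| &&\text{in all cases},\label{P1}\\
\|P\|_{-1}&\le C\,|v^1|\cdots|v^m| &&\text{if $P$ has odd degree},\label{P2}\\
\|P\|_{-1}&\le Cn^{-1/2}\,|v^2|\cdots|v^m| &&\text{if }v^1=\fa .\label{P3}
\end{align}
\end{lemma}

\begin{proof}
Each $v_x^j$ equals $p_x\tilde v_x^j$, with $\|\tilde v_x^j\|\le\|v_x^j\|$. Hence
\[
|\langle f,P\rangle|\le C\sum_x\|\partial_{2x}f\|\prod_j\|v^j_x\|.
\]
By the Cauchy--Schwarz inequality, $\sum_x\prod_j\|v^j_x\|\le\prod_j|v^j|$. So \eqref{P1} and \eqref{P2} follow from Lemma \ref{sob}(a) and (b).

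By \eqref{a} and \eqref{CT}, $\fa_x=\beta p_x\sum_ic_{xi}\xi_i$, where $i$ runs over odd indices and $\sum_i|c_{xi}|\le C$. Taking a second factor $p_x$ from $v_x^2$, we get
\[
|\langle f,P\rangle|\le\frac Cn\sum_x\max_{i\ne2x}\|\partial_{2x}^2\partial_if\|\prod_{j\ge2}\|v_x^j\| .
\]
Now \eqref{P3} follows from the Cauchy--Schwarz inequality and Lemma \ref{sob}(c).
\end{proof}

\subsection{Cumulants of all orders}

\begin{theorem}\label{main}
For every $k\ge3$, $\ \|R_k\|_1^*\le C_k\,\lambda\,n^{-3/2}$.
\end{theorem}

\begin{proof}
We use induction on $k$. By \eqref{Wk} and Proposition \ref{res}, applied to each harmonic, it suffices to bound $\|S_k\|_{-1}^*$ when $k\ne4$, and $\|S_4+\cL U_4\|_{-1}^*$ when $k=4$.

Substitute $\fd_xW_2=\fa_x+\fd_xR_2$ and $\fd_xW_4=\fd_xU_4+\fd_xR_4$ into $S_k$, and expand. We obtain a bounded number of terms of the type in Lemma \ref{prod}. Their factors are of two kinds.
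\begin{itemize}
\item The \emph{large} factors are $\fa$ and $\fm:=\fd W_1$. By \eqref{means} and \eqref{a}, they satisfy $|v|^*\le Cn^{-1/2}$.
\item The \emph{small} factors are $\fd U_4$ and $\fd R_j$, $2\le j<k$. They satisfy $|v|^*\le C\lambda^{1/2}n^{-1}$, by Lemma \ref{U4}, Proposition \ref{pR2} and the induction hypothesis. Those of odd degree satisfy $|v|^*\le C\lambda n^{-3/2}$.
\end{itemize}

Suppose first that $k$ is odd or that the term contains $\fa$. By \eqref{P2} or \eqref{P3}, its norm is at most a constant times the product of the above bounds. This product is $O(\lambda n^{-3/2})$ unless the term consists of exactly two large factors. As $k\ge3$, there are two such terms. The first satisfies, by Lemma \ref{sob}(b) and \eqref{means},
\[
\Big\|\sum_x\fa_x\fm_x\Big\|_{-1}^*\le C\max_x\|\fa_x\|\sum_x|\bar p_x|^*\le Cn^{-3/2}.
\]
The second is $\frac\gamma2\sum_x\fa_x^2$, which occurs only for $k=4$. Its sum with $\cL U_4$ is bounded in \eqref{U4res}.

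Suppose now that $k$ is even and that the term does not contain $\fa$. Then it has one of the following forms:
\begin{enumerate}
\item it has at least two small factors;
\item it has one small factor and at least two factors $\fm$;
\item it has one small factor, necessarily of odd degree, and one factor $\fm$;
\item it consists of $k\ge4$ factors $\fm$.
\end{enumerate}
In each case the product of the bounds is $O(\lambda n^{-2})$, and \eqref{P1} completes the induction.
\end{proof}

\section{Convergence to local equilibrium}\label{sec:LE}

Let $\sC=\Hess W_2$ be the covariance matrix of $\zeta(t)$, and let $\sT$ be the diagonal matrix with entries $T_n(\lfloor i/2\rfloor/n)$. The polynomial $U_2$ is the sum of $\sum_x(T_-+\beta x)\cE_x$ and $\beta$ times a sum of localized terms. So $\|\Hess U_2-\sT\|_{\rm op}\le C/n$, by \eqref{schur} and \eqref{diag}. The off-diagonal part of $\Hess R_2$ has Hilbert--Schmidt norm at most $C\|R_2\|_1$, because $\xi_i\xi_j$ is odd in $\xi_i$. Proposition \ref{pR2} thus gives
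\begin{equation}\label{cov}
\sup_t\|\sC-\sT\|_{\rm op}\le C\lambda/n .
\end{equation}
By Theorem \ref{main}, Lemma \ref{sob}(a) and Lemma \ref{U4}, we have for $k\ge3$, uniformly in $t$,
\begin{equation}\label{high}
|(W_k)_\bi|\le C\lambda/n,\qquad \|R_k\|\le C\lambda n^{-1/2},\qquad \|W_k\|\le C .
\end{equation}

\subsection{Proof of Theorem \ref{thLE}}
Each position is a combination of the odd coordinates, with coefficients $K^{-1/2}(x,y)$. By \eqref{CT} these coefficients are absolutely summable, and
\[
\sum_zK^{-1/2}(x,z)\,T_n(z/n)\,K^{-1/2}(z,y)=T_n(x/n)K^{-1}(x,y)+O(1/n).
\]
So (i) follows from \eqref{cov} and \eqref{high}.

At distance $\delta n$ from the ends, the means and the difference $K^{-1}-G$ are exponentially small, by \eqref{means} and \eqref{images}. Moments are polynomials in the cumulants, so (ii) follows from (i).

For (iii), split the variables in the window as $Z_n+Y_n$, according to Lemma \ref{mom}. The densities $\phi_n$ of $Z_n$ converge uniformly to the nondegenerate Gaussian density of the marginal of $\nu_{T_-}$. Cumulants of independent vectors add. Hence those of $Y_n$ converge to those of the Gaussian marginal of $\nu_{T(u)-T_-}$, and $Y_n$ converges in law to it. The density $\E\,\phi_n(\cdot-Y_n)$ of the sum therefore converges pointwise to that of the marginal of $\nu_{T(u)}$. Scheff\'e's lemma concludes the proof. \qed

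\subsection{Proof of Theorem \ref{thLR}}
Put $i=2x$ and $j=2y$. Then
\[
\Cov(p_x^2,p_y^2)=(W_4)_{iijj}+2\sC_{ij}^2+4\bar p_x\bar p_y\sC_{ij}+2\bar p_x(W_3)_{ijj}+2\bar p_y(W_3)_{iij}.
\]
By \eqref{means}, \eqref{cov} and \eqref{high}, the last four terms are $O(\lambda n^{-3/2})$. Since $(h_z)_{ii}=1_{x>z}$ and $(h_z)_{ij}=0$,
\begin{equation}\label{U4pp}
(U_4)_{iijj}=\beta^2\sum_z1_{x>z}1_{y>z}=\beta^2(x\wedge y).
\end{equation}
Finally, $|(R_4)_{iijj}|\le C\lambda n^{-3/2}\sqrt{\log n}$, by Theorem \ref{main} and Lemma \ref{sob}(d). \qed

\section{Gaussian fluctuations of the energy}\label{sec:CLT}

We prove Theorem \ref{thCLT} by the method of cumulants. All estimates are uniform in $t$. Write
\[
\sum_x\big[\varphi(x/n)\cE_x+\psi(x/n)p_x^2\big]=\tfrac12\,\zeta\cdot\Phi\zeta ,
\]
with $\Phi$ symmetric. By \eqref{diag}, $\Phi=\Phi^{\rm d}+o(1)$ in operator norm. Here $\Phi^{\rm d}$ is diagonal, with entry $(\chi+\psi)(x/n)$ at $2x$ and $(\chi-\psi)(x/n)$ at $2x+1$.

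Let $\zeta'=\zeta-\bar\zeta$ and $Q=\frac12\zeta'\cdot\Phi\zeta'$. By \eqref{means}, $|\bar\zeta|\le C$. By \eqref{cov} and \eqref{high}, each cumulant of $\bar\zeta\cdot\Phi\zeta'$ is then bounded. So $\frac12\zeta\cdot\Phi\zeta-Q$ is bounded in every $L^m$, and it suffices to study $Q$.

\subsection{Mean and variance}
By \eqref{cov}, $\E Q=\frac12\tr(\Phi\sT)+O(\lambda)$. Since $\cE_x$ is localized at $x$, \eqref{images} gives
\[
\tfrac12\tr(\sT\Hess\cE_x)=T_n(x/n)+O\big(n^{-1}+e^{-cx}+e^{-c(n-x)}\big).
\]
Therefore $\E Q=\sum_x\chi(x/n)T_n(x/n)+O(\lambda)$, and $\lambda=o(\sqrt n)$.

The variance is
\[
\Var Q=\tfrac12\tr\big[(\Phi\sC)^2\big]+\tfrac14\sum_{i,j,k,l}\Phi_{ij}\Phi_{kl}(W_4)_{ijkl}.
\]
By \eqref{cov}, the first term equals $n\int_0^1T^2(\chi^2+\psi^2)+o(n)$. In the second, $R_4$ contributes at most $Cn\|R_4\|=o(n)$. With $H_z=\Hess h_z$, the contribution of $U_4$ is
\[
\frac{\beta^2}4\sum_z\Big\{\big[\tr(\Phi H_z)\big]^2+2\tr\big[(\Phi H_z)^2\big]\Big\}.
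\]
The matrices $H_z$ are bounded in operator norm, so the second trace contributes $O(1)$. Localization gives $(H_z)_{ii}=1_{i>2z}+O(e^{-c|i-2z|})$. Hence, uniformly in $z$,
\[
\tfrac12\tr(\Phi H_z)=n\int_{z/n}^1\chi+o(n).
\]
The contribution of $U_4$ is thus $n\tau^2\int_0^1\big(\int_u^1\chi\big)^2\dd u+o(n)$. This shows that $n^{-1}\Var Q$ converges to \eqref{var}.

\subsection{Higher cumulants}
Let $m\ge3$. By the formula of Leonov and Shiryaev \cite{LS}, the $m$-th cumulant of $Q$ equals
\[
2^{-m}\sum_\pi\ \sum_{i_1,\dots,i_{2m}}\ \prod_{s=1}^m\Phi_{i_{2s-1}i_{2s}}\prod_{I\in\pi}(W_{|I|})_{\bi_I}.
\]
Here $\pi$ runs over the partitions of $\{1,\dots,2m\}$ without singletons for which the following multigraph is connected: its vertices are the blocks of $\pi$, and its edges are the $m$ pairs $\{2s-1,2s\}$.

If all blocks have size two, the term is $\tr[(\Phi\sC)^m]=O(n)$. Otherwise, absorb the vertices of degree two into the edges. We get a connected multigraph with at most $m$ edges and all degrees at least three. Each edge carries a matrix $\Phi(\sC\Phi)^j$ of bounded operator norm.

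Contracting a loop multiplies the Hilbert--Schmidt norm of the tensor at its vertex by at most $C\sqrt n$. Once the loops are removed, absorb each remaining matrix into one end of its edge. Then merge the vertices two at a time, always summing over all their common indices. This creates no new loops, and the Hilbert--Schmidt norm is submultiplicative at each step. A graph with $l$ loops therefore contributes at most
\[
Cn^{l/2}\prod_{I\in\pi,\ |I|\ge3}\|W_{|I|}\| .
\]
If $l\le m-1$, this is $O(n^{(m-1)/2})$, by \eqref{high}. If $l=m$, connectedness forces a single block, of size $2m\ge6$. Then $\|W_{2m}\|=\|R_{2m}\|\le C\lambda n^{-1/2}$.

In all cases the $m$-th cumulant of $n^{-1/2}Q$ is $O(\lambda n^{-1/2})$, which tends to zero. All moments therefore converge to the Gaussian ones, and Theorem \ref{thCLT} follows. \qed

\section{The stationary state between two heat baths}\label{sec:two}

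We prove Theorem \ref{th2B}. Nothing depends on time now, and $\lambda=1$. Flips act at $1\le x\le n-1$, the operator $\cL$ gains the term $-2\gamma p_n\partial_{p_n}$, and we add $\|\partial_{2n}f\|^2$ to $\|f\|_1^2$. Proposition \ref{res} holds with the same proof. Lemmas \ref{sob} and \ref{prod} remain true. The argument for \eqref{left} now also applies to $g$ localized at $n$.

Lemma \ref{mom} holds with $\min(T_-,T_+)$ in place of $T_-$, and the means vanish; see Appendix \ref{appB}. The right side of \eqref{W2} becomes $2\gamma(T_-p_0^2+T_+p_n^2)$, and \eqref{FD} becomes
\begin{equation}\label{FD2}
\cL h_z=\cL^*\check h_z=\frac1{4\gamma}(\fF_z-\fF_{z+1})-2\gamma p_n^2 .
\end{equation}

\subsection{The second order}
Keep the formula for $U_2$, with $\beta=(T_+-T_-)/n$. Then $-\cL R_2=\frac\beta{4\gamma}(\fF_0-\fF_n)$, so $\|R_2\|_1\le C/n$. Pair this equation with $\check h_z$ and use \eqref{FD2}, as in \eqref{incr}. The increments of $z\mapsto\langle R_2,\fF_z\rangle$ equal a constant plus $O(n^{-1}(e^{-cz}+e^{-c(n-z)}))$. So this function is within $C/n$ of an affine one. It is $O(1/n)$ at both ends by \eqref{left}, hence everywhere. Proposition \ref{pR2} follows as before.

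\subsection{The fourth order}
Put $h_*=n^{-1}\sum_zh_z$ and redefine
\[
U_4=\frac{\beta^2}2\sum_z(h_z-h_*)^2 .
\]
The first three bounds of Lemma \ref{U4} persist, since $\|h_*\|\le C\sqrt n$ and $\|\fd_xh_*\|\le C/n$. Because $\sum_z(h_z-h_*)=0$, the terms of $\cL(h_z-h_*)$ that do not depend on $z$ drop out of $\cL U_4$. Thus $\cL U_4+\frac\gamma2\sum_{x=1}^{n-1}\fa_x^2$ equals the right side of \eqref{sbp} minus
\[
\frac{\beta^2}{4\gamma}\,h_*(\fF_0-\fF_n)+\frac\gamma{2n}\sum_{x=1}^{n-1}\fa_x^2+\beta^2g .
\]
Here $g$ is localized at $n$ and accounts for the missing flip. By \eqref{left}, \eqref{P3} and Lemma \ref{sob}(a),(e), these three terms have $\|\cdot\|_{-1}$ norm $O(n^{-3/2})$. So \eqref{U4res} holds, and with it Theorem \ref{main}.

In Sections \ref{sec:LE} and \ref{sec:CLT} only the contributions of $U_4$ change. Formula \eqref{U4pp} becomes
\[
\beta^2\sum_z\Big(1_{x>z}-\frac xn\Big)\Big(1_{y>z}-\frac yn\Big)=\beta^2\Big(x\wedge y-\frac{xy}n\Big).
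\]
In the variance, $\int_u^1\chi$ is replaced by $\int_u^1\chi-\int_0^1v\chi(v)\,\dd v$. Both changes produce the kernel $u\wedge v-uv$. \qed

\section{Concluding remarks}

The polynomials $U_2$ and $U_4$ have a simple interpretation. They are the first terms of the cumulant series of a Gaussian measure with a random temperature profile, whose increments are independent, with mean $\tau_n/n$ and variance $(\tau_n/n)^2$. When the chain is forced, the right end of this profile is free and its fluctuations form a Brownian motion. A second bath fixes that end and produces a bridge.

Several questions remain. We do not know whether the rate $n^{b/2-1}$ is optimal for $b>0$. Our constants depend on the order of the cumulant in a way we have not tracked, so the bounds do not give large deviations. Pinning is used in \eqref{CT} and \eqref{means}, and the unpinned chain, with its second conserved quantity, is not covered. Finally, the triangular structure of \eqref{Wk} relies on the interaction being harmonic.

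\appendix

\section{Proof of Lemma \ref{sob}}\label{appA}

(a) A quarter turn in the $(j,j+1)$ plane exchanges $\partial_j$ and $\partial_{j+1}$, up to a sign. By \eqref{rot},
\begin{equation}\label{grad}
\big|\,\|\partial_{j+1}f\|-\|\partial_jf\|\,\big|\le C\|\Omega_{j,j+1}f\|.
\end{equation}
Summing from $0$ to $i-1$ gives the first bound, and \eqref{fock} then gives the second. Any interval of $L$ indices contains some $j$ with $\|\partial_jf\|^2\le k\|f\|^2/L$. Choose such an interval containing $i$, and sum \eqref{grad} between $j$ and $i$. This gives the third bound.

(b) Every monomial of odd degree is odd in some coordinate. Hence $4\|f\|^2\le\sum_i\|f\circ\sigma_i-f\|^2$.

(c) Put $\phi(i,j)=\|\partial_i^2\partial_jf\|$ and $\Sigma_i=\sum_j\|\partial_i^2\Omega_{j,j+1}f\|$. By the Cauchy--Schwarz inequality and \eqref{fock}, $\sum_i\Sigma_i^2\le Cn\|f\|_1^2$. If $i\notin\{j,j+1\}$, then $\partial_i$ commutes with $\Omega_{j,j+1}$. Applying \eqref{grad} to $\partial_i^2f$, we get
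\[
\phi(i,j)\le\phi(i,0)+C\Sigma_i\quad(j<i),\qquad \phi(i,j)\le\phi(i,i+1)+C\Sigma_i\quad(j>i).
\]
A quarter turn in the $(i,i+1)$ plane gives $\phi(i,i+1)\le\phi(i+1,i)+C\epsilon_i(f)$, and the first inequality applies to $\phi(i+1,i)$. Since $\sum_i\phi(i,0)^2\le C\|\partial_0f\|^2$, the claim follows.

(d) Define the symmetric function $v(i,j)=f_{iijj}$ for $i\ne j$, and $v(i,i)=f_{iiii}/3$. For $i\ne j$ and $l\notin\{i,j\}$,
\[
(\Omega_{ij}f)_{llij}=f_{lljj}-f_{llii},\quad (\Omega_{ij}f)_{iiij}=3f_{iijj}-f_{iiii},\quad (\Omega_{ij}f)_{jjij}=f_{jjjj}-3f_{iijj}.
\]
Therefore, for all $l$ and $i$,
\begin{equation}\label{vgrad}
|v(l,i+1)-v(l,i)|\le|(\Omega_{i,i+1}f)_{l,l,i,i+1}|.
\end{equation}
So the discrete Dirichlet energy of $v$ on the square of side $N=2n+2$ is at most $C\|f\|_1^2$. The normalized Neumann eigenfunctions of this square are bounded by $2/N$, and the eigenvalue with index $\mathbf l$ is at least $c|\mathbf l|^2/N^2$. Expanding $v$ and using the Cauchy--Schwarz inequality, we bound its squared oscillation by
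\[
C\|f\|_1^2\sum_{0<|\mathbf l|\le2N}|\mathbf l|^{-2}\le C\log n\,\|f\|_1^2 .
\]
It remains to note that $|v(0,0)|\le C\|\partial_0f\|$.

(e) Let $\iota_\bi$ be the number of pairings of the entries of $\bi$ that pair only equal indices. By Wick's formula, $\nu^n(g)=\frac1{k!}\sum_\bi\iota_\bi g_\bi$. With $\rho=\max_s|i_s-2x|$, we claim that
\[
|f_\bi-\iota_\bi f^{(x)}|\le C\sum_{|i-2x|\le\rho}\epsilon_i(f).
\]
If some index $i$ occurs in $\bi$ an odd number of times, then $\iota_\bi=0$ and $|f_\bi|\le C\|f\circ\sigma_i-f\|$. Otherwise we telescope, using $f_{jj}-f_{ii}=(\Omega_{ij}f)_{ij}$ when $k=2$, and \eqref{vgrad} when $k=4$. This proves the claim. Multiplying by $|g_\bi|$ and summing over $\bi$ gives (e). \qed

\section{Proof of Lemma \ref{mom}}\label{appB}

We condition on the flips, as in \cite{BKLL}. Extend the noises to all real times. Let $\Psi(t,s)$ be the random propagator of \eqref{dyn} with the force and the Wiener term removed, in the coordinates $\xi$. The Hamiltonian flow and the flips are orthogonal maps and the friction dissipates energy, so $\|\Psi\|_{\rm op}\le1$.

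For $f\in\cP_2$ we have $\E f(\Psi(t,s)\xi)=(e^{(t-s)\cL^*}f)(\xi)$. The operator $\cL$ is dissipative. By Proposition \ref{res}, whose proof is purely algebraic, it has no eigenvalue on the imaginary axis. Hence, for fixed $n$, every moment of $\|\Psi(t,s)\|_{\rm op}$ decays exponentially in $t-s$. With $\mathbf e_i$ the coordinate vectors, define
\[
Y(t)=\int_{-\infty}^t\cF_n(s)\Psi(t,s)\mathbf e_{2n}\,\dd s,\qquad
Z(t)=\sqrt{4\gamma T_-}\int_{-\infty}^t\Psi(t,s)\mathbf e_0\,\dd w(s).
\]
The first integral converges in every $L^m$. The second is a Wiener integral, conditionally on the flips.

As a function of $s$, the matrix $\Psi\Psi^{T}$ has no jumps, and its derivative is $4\gamma\,\Psi\mathbf e_0\mathbf e_0^{T}\Psi^{T}$. Integrating over $s\le t$, we see that the conditional covariance of $Z(t)$ is $T_-\,{\rm Id}$. So $Z(t)$ is Gaussian and independent of the flips, and hence of $Y(t)$. The sum $Z+Y$ solves \eqref{dyn} and has a periodic law. By uniqueness, this law is $\mu_t$.

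With two baths, the stationary solution is a sum of two such Wiener integrals. The same computation shows that, given the flips, it is centered Gaussian, with covariance between $\min(T_-,T_+)\,{\rm Id}$ and $\max(T_-,T_+)\,{\rm Id}$. This gives the moment bounds and the decomposition in law. Uniqueness follows from $\Psi(t,s)\to0$ as $t-s\to\infty$. \qed

\end{document}
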